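\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\sh}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{A criterion for the Koszul and Ringel dualities to commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a quasi-hereditary algebra whose Yoneda algebra $E(A)$ is
quasi-hereditary for the opposite order, so that the Ringel dual
$R(E(A))$ is defined. We prove that $E(R(A))\cong R(E(A))$ as soon as
$E(R(A))$ is quasi-hereditary for the order of $A$, and that this happens
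exactly when the natural grading on $R(E(A))$ is positive. The algebra
$A$ does not have to be Koszul, or even graded. For Koszul algebras we
deduce that the two dualities commute only in the balanced case, which is
a converse to theorems of Mazorchuk--Ovsienko and Mazorchuk. The
criterion extends to standardly stratified algebras.
\end{abstract}

\section{Introduction and description of the results}\label{s1}

Throughout the paper $\Bbbk$ denotes an algebraically closed field, and
modules are left modules. Consider a basic finite-dimensional
$\Bbbk$-algebra $A$, quasi-hereditary for the natural order on
$\{1,\dots,n\}$. We write $L(j)$, $\Delta(j)$, $\nabla(j)$ and $T(j)$ for
its simple, standard, costandard and indecomposable tilting modules, and
$L$ and $T$ for the direct sums of the $L(j)$ and of the $T(j)$. Put
\[
R(A)=\End_A(T)^{\op},\qquad E(A)=\Ext^\bullet_A(L,L)^{\op}.
\]
The Ringel dual $R(A)$ is quasi-hereditary for the opposite order
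\cite{Ri}. The algebra $E(A)$ is graded by the degree of extensions. It
is the Koszul dual of $A$ when $A$ is Koszul, and we keep this name in
general. The tilting modules over a positively graded quasi-hereditary
algebra have canonical graded lifts \cite[Section~5]{MO}. The Ringel dual
of such an algebra is therefore graded, though not always positively.

Mazorchuk and Ovsienko \cite[Theorem~2]{MO} proved that
$E(R(A))\cong R(E(A))$ under three assumptions on a positively graded
$A$: standard modules have linear tilting coresolutions, costandard
modules have linear tilting resolutions, and the grading on a certain
iterated dual of $A$ is positive. Mazorchuk \cite[Theorem~1]{Ma1} removed
the third assumption. Following him, we call $A$ {\em balanced} if it
satisfies the first two. In \cite{Ma2} he extended the result to graded
standardly stratified algebras with linear tilting (co)resolutions. To
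our knowledge these are the most general results so far. They give
sufficient conditions, and all algebras to which they apply are Koszul.

Our first result is a necessary and sufficient condition. Its only
assumption is the one needed to form $R(E(A))$.

\begin{theorem}\label{t1}
Let $A$ be a quasi-hereditary algebra such that $E(A)$ is
quasi-hereditary for the opposite order. The following are equivalent:
\begin{enumerate}[(a)]
\item $E(R(A))$ is quasi-hereditary for the order of $A$.
\item The grading on $R(E(A))$ is positive.
\item $E(R(A))\cong R(E(A))$ as graded algebras.
\item $E(R(A))\cong R(E(A))$ as ungraded algebras, by an isomorphism
which preserves the indexing of the simple modules.
\end{enumerate}
In this case there is an isomorphism satisfying both (c) and (d).
\end{theorem}

Thus the two dualities commute whenever one can apply them, in either
order, without leaving the class of quasi-hereditary algebras. In
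Section~\ref{s7} we give an algebra which satisfies these conditions and
is not even quadratic. We also show there that an abstract isomorphism
$E(R(A))\cong R(E(A))$ does not imply them, so that (c) and (d) cannot be
weakened in this way.

A positively graded quasi-hereditary algebra is {\em standard Koszul} if
its standard modules have linear projective resolutions and its
costandard modules have linear injective coresolutions. By
\cite[Theorems~1 and 2]{ADL}, such an algebra is Koszul and its Koszul
dual is quasi-hereditary for the opposite order. Our second result is a
converse to \cite[Theorem~1]{Ma1}.

\begin{theorem}\label{t2}
For a Koszul quasi-hereditary algebra $A$ the following are equivalent:
\begin{enumerate}[(a)]
\item $E(A)$ is quasi-hereditary for the opposite order, and the
conditions of Theorem~\ref{t1} hold.
\item $A$ is balanced.
\item $A$ is standard Koszul, and $R(A)$ is standard Koszul for some
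positive grading.
\end{enumerate}
\end{theorem}

The grading in (c) is not required to have any relation to that of $A$.
In particular, every Ringel self-dual standard Koszul algebra is
balanced.

The third result is the corresponding criterion for stratified algebras.
The definitions are recalled in Section~\ref{s2}.

\begin{theorem}\label{t3}
Let $A$ be standardly stratified for a total preorder. Suppose that $A$
is either basic and finite-dimensional, or positively graded and such
that $R(A)$ exists. Assume that $E(A)$ is standardly stratified for the
opposite preorder. The following are equivalent:
\begin{enumerate}[(a)]
\item $E(R(A))^{\op}$ is standardly stratified for the preorder of $A$.
\item $R(E(A))$ exists and is positively graded.
\item $R(E(A))$ exists and is isomorphic to $E(R(A))$ as a graded
algebra.
\end{enumerate}
In this case the isomorphism can be chosen to preserve the indexing of
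the simple modules.
\end{theorem}

In \cite{MO,Ma1} the simple $A$-modules are turned into tilting objects
of the category of linear complexes of tilting modules. Without a grading
on $A$ this category is not available. We work instead with the objects
$M(j)$ of the derived category of $A$ which correspond to the simple
$R(A)$-modules. Section~\ref{s3} isolates a few properties of these
objects which are symmetric in $L(j)$ and $M(j)$. In Section~\ref{s4} we
show that every tilting $E(A)$-module has the form $\Ext^\bullet_A(L,N)$
for some complex $N$. Section~\ref{s5} decides when these complexes are
the $M(j)$, which proves Theorems~\ref{t1} and \ref{t3}.
Theorem~\ref{t2} is proved in Section~\ref{s6}. Standard filtrations of
modules of the form $\Ext^\bullet_A(L,X)$ were studied earlier in
\cite{CPS,ADL,LM}.

The shift of grading is given by $(U\sh{1})_m=U_{m+1}$. For graded
modules, $\Hom$ and $\Ext^p$ denote the graded spaces formed by the maps
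and extensions of all degrees. Maps in exact sequences have degree zero.

\section{Standard filtrations over graded algebras}\label{s2}

An algebra $B=\bigoplus_{m\geq0}B_m$ is {\em positively graded} if all
$B_m$ are finite-dimensional and $B_0=\Bbbk e_1\oplus\dots\oplus\Bbbk e_n$
for orthogonal idempotents $e_j$. All $B$-modules in this section are
graded. Fix a total preorder $\preceq$ on $\{1,\dots,n\}$, and write
$k\prec j$ if $j\preceq k$ fails. Put
\[
P^B(j)=Be_j,\qquad \Delta^B(j)=Be_j\Big/\sum_{k\succ j}Be_kBe_j .
\]
The module $\Delta^B(j)$ lives in non-negative degrees, and its component
of degree zero is $\Bbbk e_j$. A {\em standard filtration} is a finite
filtration with subquotients of the form $\Delta^B(k)\sh{m}$. The indices
$k$ which occur are its {\em labels}. We call $B$ {\em standardly
stratified} if, for each $j$, the kernel of $P^B(j)\tto\Delta^B(j)$ has a
standard filtration with labels $k\succ j$.

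Assume that this holds. By descending induction and the horseshoe lemma,
$\Delta^B(j)$ has a finite resolution which starts with $P^B(j)$ and
continues with finite sums of shifts of the $P^B(k)$, $k\succ j$. Hence
every module with a standard filtration has a finite resolution by
finitely generated projectives. Moreover,
\begin{equation}\label{e1}
\Ext^p_B(\Delta^B(j),U)=0\quad\text{for all }p>0
\end{equation}
whenever $U$ has a standard filtration with labels $k\preceq j$. In
particular, any standard filtration can be rearranged so that its labels
weakly decrease from the bottom to the top. We then call it
{\em ordered}.

A {\em tilting module} $T^B(j)$ is an indecomposable module containing
$\Delta^B(j)$, such that the quotient has a standard filtration with
labels $k\prec j$, and such that $\Ext^p_B(\Delta^B(k),T^B(j))=0$ for all
$k$ and all $p>0$. It is unique if it exists. Indeed, the identity of
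$\Delta^B(j)$ extends to maps in both directions between two candidates.
Their compositions are not nilpotent, so they are invertible. If all
$T^B(j)$ exist, we say that $R(B)$ {\em exists} and put
$R(B)=\End_B(T^B)^{\op}$, where $T^B=\bigoplus_jT^B(j)$.

The same definitions, without gradings, apply to basic finite-dimensional
algebras, and there the tilting modules always exist \cite{Ri,Fr}. Such
an algebra is quasi-hereditary if, in addition, $\preceq$ is an order and
$\dim e_j\Delta^B(j)=1$ for all $j$. A positively graded
quasi-hereditary algebra is standardly stratified in the graded sense,
and its graded tilting modules exist \cite[Section~5]{MO}.

\begin{lemma}\label{l1}
Suppose that $R(B)$ exists and is positively graded.
\begin{enumerate}[(1)]
\item If $\Delta^B(k)\sh{m}$ occurs in a standard filtration of
$T^B(j)/\Delta^B(j)$, then $m\geq1$.
\item $R(B)^{\op}$ is standardly stratified for the opposite preorder.
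\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subset T^B(j)$ be the term of the filtration whose top subquotient
is $\Delta^B(k)\sh{m}$. Since $T^B(j)/U$ has a standard filtration, the
map $U\tto\Delta^B(k)\sh{m}\hookrightarrow T^B(k)\sh{m}$ extends to
$T^B(j)$. This gives a non-zero element of degree $m$ in
$\Hom_B(T^B(j),T^B(k))$. As $k\neq j$, positivity implies (1).

The functor $\Hom_B(-,T^B)$ is exact on modules with standard
filtrations. Hence the projective $\End_B(T^B)$-module
$\Hom_B(T^B(j),T^B)$ maps onto $V(j)=\Hom_B(\Delta^B(j),T^B)$, and the
kernel is filtered by shifts of the $V(k)$ with $k\prec j$. For such $k$
we also have $e_kV(j)=\Hom_B(\Delta^B(j),T^B(k))=0$. Thus the $V(j)$ are
the standard modules for the opposite preorder, and (2) follows.
\end{proof}

\section{A self-dual setting}\label{s3}

Let $\cD$ be a $\Bbbk$-linear triangulated category and $\leq$ a total
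preorder on $\{1,\dots,n\}$. Write $H^m(X,Y)=\Hom_{\cD}(X,Y[m])$ and
$H(X,Y)=\bigoplus_mH^m(X,Y)$. Suppose that we are given objects $L(j)$,
$\nabla(j)$ and $M(j)$ with the following properties.
\begin{enumerate}[(H1)]
\item The spaces $H^m(L(i),L(j))$ and $H^m(M(i),M(j))$ vanish for $m<0$.
For $m=0$ they vanish if $i\neq j$ and are one-dimensional if $i=j$.
\item There is a triangle $X_j\to L(j)\to\nabla(j)\to X_j[1]$, where
$X_j$ is an iterated extension of objects $L(k)[-m]$ with $k<j$ and
$m\geq1$. Moreover, $H(L(k),\nabla(j))=0$ for $k<j$.
\item There is a triangle $\nabla(j)\to M(j)\to Y_j\to\nabla(j)[1]$,
where $Y_j$ is an iterated extension of objects $M(k)[m]$ with $k>j$ and
$m\geq1$. Moreover, $H(\nabla(j),M(k))=0$ for $k>j$.
\item Each of the families $\{L(j)\}$ and $\{M(j)\}$ generates $\cD$ as a
triangulated category.
\end{enumerate}
Put $L=\bigoplus_jL(j)$, $M=\bigoplus_jM(j)$, and
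\[
E=H(L,L)^{\op},\qquad \Psi=H(L,-),\qquad
\Gamma=H(M,M),\qquad \Theta=H(-,M).
\]
We always use the opposite of $\leq$ for $E$, and $\leq$ itself for
$\Gamma$. The functors $\Psi$ and $\Theta$ take values in graded
$E$-modules and graded $\Gamma$-modules respectively, and they send
triangles to long exact sequences. We have
\[
\Psi L(j)=P^E(j),\qquad \Psi(X[1])=(\Psi X)\sh{1},\qquad
\Theta(X[1])=(\Theta X)\sh{-1}.
\]
By (H4), $\Psi X=0$ implies $X=0$.

The conditions (H1)--(H4) are preserved if we replace $\cD$ by
$\cD^{\op}$, reverse the preorder, and interchange $L(j)$ and $M(j)$.
This interchanges $(E,\Psi)$ and $(\Gamma,\Theta)$. Below, the word
{\em dual} refers to this symmetry.

Now let $A$ be a standardly stratified algebra as in the first two
sentences of Theorem~\ref{t3}. If $A$ is graded, then $L(j)$ denotes its
graded simple module, and similarly for $R(A)$. The graded simple
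$R(A)$-modules are one-dimensional, since the $T(j)\sh{m}$ are
indecomposable and pairwise non-isomorphic. Extensions are taken in the
category of all modules.

Let $\nabla(j)$ be the proper costandard module, which for
quasi-hereditary $A$ is the costandard module. We use the following
facts, see \cite{Fr} and \cite[Lemmas~4 and 5]{Ma2}. The module
$\nabla(j)$ is finite-dimensional and contains $L(j)$. The composition
factors $L(k)$ of the quotient satisfy $k<j$. Finally,
$\Ext^p_A(\Delta(i),\nabla(j))$ is $\Bbbk$ if $p=0$ and $i=j$, and is
zero otherwise.

The module $T$ has a finite resolution by finitely generated projectives
and has no self-extensions. The $T(j)$ generate the same triangulated
category as the $\Delta(j)$, and this category contains $A$. Hence
$F=\mathrm{RHom}_A(T,-)$ is an equivalence between the derived categories
of $A$ and $R(A)$, see \cite{Ke}. Let $L^R(j)$ be the simple
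$R(A)$-modules, and put $M(j)=F^{-1}L^R(j)$.

\begin{proposition}\label{p1}
Let $\cD$ be the triangulated subcategory of the derived category of $A$
generated by the $L(j)$. Then $M(j)\in\cD$, and (H1)--(H4) hold.
Moreover, $E=E(A)$ and $\Gamma^{\op}=E(R(A))$.
\end{proposition}

\begin{proof}
Property (H1) and the last assertion are clear. For $k<j$ the module
$L(k)$ is defined over the quotient of $A$ by the ideal generated by the
$e_l$ with $l\geq j$. This quotient has a standard filtration with labels
$l<j$. Resolving $L(k)$ by free modules over it, we get
$H(L(k),\nabla(j))=0$. This proves (H2), with
$X_j=(\nabla(j)/L(j))[-1]$. It also shows that
$H(\nabla(j),\nabla(k))=0$ for $j<k$.

The object $F\nabla(j)$ is the module $\Hom_A(T,\nabla(j))$, and
$\dim e_kF\nabla(j)$ is the multiplicity of $\Delta(j)$ in $T(k)$. So
$F\nabla(j)$ has finite length, it contains $L^R(j)$ once, and its other
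composition factors $L^R(k)$ satisfy $k>j$. By descending induction, the
$M(k)$ with $k\geq j$ generate the same triangulated category as the
$\nabla(k)$ with $k\geq j$. This gives $M(j)\in\cD$ and (H4), and it
shows that $H(\nabla(j),M(k))=0$ for $k>j$. In particular, $F\nabla(j)$
has no quotient $L^R(k)$ with $k>j$. Hence it maps onto $L^R(j)$, which
completes the proof of (H3).
\end{proof}

\section{Lifting standard filtrations to the triangulated
category}\label{s4}

In this section we assume (H1)--(H4) and that $E$ is standardly
stratified. We start with a version of the usual universal coefficient
argument. For the general problem of lifting modules over an extension
algebra we refer to \cite{BKS}.

\begin{lemma}\label{l2}
Let $X,Y\in\cD$. Assume that $\Psi X$ has a finite resolution by finitely
generated projectives, and that $\Ext^p_E(\Psi X,\Psi Y)=0$ for all
$p\geq2$.
\begin{enumerate}[(1)]
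\item There is an exact sequence
\[
0\to\Ext^1_E(\Psi X,\Psi Y)\sh{-1}\to H(X,Y)
\xrightarrow{\ \Psi\ }\Hom_E(\Psi X,\Psi Y)\to0 .
\]
\item For each exact sequence $0\to\Psi Y\to U\to\Psi X\to0$ there are a
triangle $Y\to Z\to X\to Y[1]$ and an isomorphism $\Psi Z\cong U$
compatible with the maps from $\Psi Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ is a finite sum of shifts of the $L(j)$, then
$H(Q,Y)\cong\Hom_E(\Psi Q,\Psi Y)$ by the Yoneda lemma. Choose such a $Q$
and a triangle $X'\xrightarrow{\iota}Q\to X\to X'[1]$ for which
$\Psi Q\tto\Psi X$ is the first step of the given resolution. Then
\[
0\to\Psi X'\to\Psi Q\to\Psi X\to0
\]
is exact, and $\Ext^p_E(\Psi X',\Psi Y)=0$ for all $p\geq1$. If the
resolution has length zero, then $X'=0$. Otherwise, by induction on the
length, (1) applies to $X'$. In both cases
$H(X',Y)\cong\Hom_E(\Psi X',\Psi Y)$. Therefore the map
$H(Q,Y)\to H(X',Y)$ has kernel $\Hom_E(\Psi X,\Psi Y)$ and cokernel
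$\Ext^1_E(\Psi X,\Psi Y)$. The long exact sequence of $H(-,Y)$ gives (1).

In (2), the module $U$ is the pushout of $\Psi\iota$ along some map
$\Psi X'\to\Psi Y$. As we have just seen, this map is $\Psi g$ for some
$g:X'\to Y$. Let $Z$ be the cone of $(\iota,-g):X'\to Q\oplus Y$. Since
$\Psi\iota$ is injective, $\Psi Z$ is the pushout $U$. By the octahedral
axiom, the cone of $Y\to Z$ is $X$.
\end{proof}

\begin{lemma}\label{l3}
The map $\Psi L(j)\to\Psi\nabla(j)$ is isomorphic to the projection
$P^E(j)\tto\Delta^E(j)$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $\cD_{<j}$ be generated by the $L(k)$ with
$k<j$. The module $\Psi L(j)$ has an ordered standard filtration with top
subquotient $\Delta^E(j)$, whose other labels satisfy $k<j$. Suppose that
there are other labels, and let $\Delta^E(k)\sh{m}$ be the bottom term.
By induction this term is $\Psi(\nabla(k)[m])$. By \eqref{e1} and
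Lemma~\ref{l2}(1), its inclusion is induced by a morphism
$\nabla(k)[m]\to L(j)$. The functor $\Psi$ sends the cone of this
morphism to the quotient by the bottom term.

We repeat this step with the cone in place of $L(j)$. After finitely many
steps we obtain a morphism $u:L(j)\to Z$, with cone in $\cD_{<j}$, such
that $\Psi u$ is the projection onto $\Delta^E(j)$. Since
$e_k\Delta^E(j)=0$ for $k<j$, we have $H(\cD_{<j},Z)=0$. By (H2), the
morphism $L(j)\to\nabla(j)$ also has its cone in $\cD_{<j}$, and
$H(\cD_{<j},\nabla(j))=0$. Hence each of the two morphisms factors
uniquely through the other, and they are isomorphic.
\end{proof}

The next lemma transfers filtrations from $\Psi$ to $\Theta$.

\begin{lemma}\label{l4}
Suppose that $\Psi X$ has a standard filtration with subquotients
$\Delta^E(k_s)\sh{m_s}$, $1\leq s\leq r$, and that all maps
$\Theta\nabla(k_s)\to\Theta L(k_s)$ are injective. Then $\Theta X$ has a
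filtration with subquotients $(\Theta\nabla(k_s))\sh{-m_s}$.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ we have $X=0$. Otherwise we order the
filtration, and let $\Delta^E(k)\sh{m}$ be its top subquotient. By
\eqref{e1}, $\Ext^p_E(\Psi X,\Delta^E(k))=0$ for $p>0$. So, by
Lemmas~\ref{l2} and \ref{l3}, the projection onto the top subquotient is
$\Psi f$ for some $f:X\to\nabla(k)[m]$. Complete $f$ to a triangle
$X'\to X\to\nabla(k)[m]\to X'[1]$. Then $\Psi X'=\ker\Psi f$ has a
shorter filtration.

Since $\Psi f$ is surjective, the morphism $L(k)[m]\to\nabla(k)[m]$
factors through $f$. By the assumption on $\Theta$, it follows that
$\Theta f$ is injective. Thus
\[
0\to(\Theta\nabla(k))\sh{-m}\to\Theta X\to\Theta X'\to0
\]
is exact, and we apply the inductive assumption to $X'$.
\end{proof}

\begin{proposition}\label{p2}
Assume that $R(E)$ exists. For each $j$ there is a triangle
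\[
\nabla(j)\xrightarrow{\beta_j}N(j)\to Z_j\to\nabla(j)[1]
\]
with the following properties.
\begin{enumerate}[(1)]
\item $\Psi\beta_j$ is isomorphic to the inclusion
$\Delta^E(j)\hookrightarrow T^E(j)$.
\item $Z_j$ is an iterated extension of objects $\nabla(k)[m]$, one for
each subquotient $\Delta^E(k)\sh{m}$ of a standard filtration of
$T^E(j)/\Delta^E(j)$.
\end{enumerate}
For $N=\bigoplus_jN(j)$, the functor $\Psi$ induces an isomorphism of
graded algebras $H(N,N)^{\op}\cong R(E)$.
\end{proposition}

\begin{proof}
Let $\Delta^E(j)=U_0\subset U_1\subset\dots\subset U_r=T^E(j)$ be an
ordered standard filtration. We construct $N_s$ with $\Psi N_s\cong U_s$,
starting from $N_0=\nabla(j)$. Let $U_s/U_{s-1}\cong\Delta^E(k)\sh{m}$.
In the preorder used for $E$, no label of $T^E(j)/U_{s-1}$ exceeds $k$.
Hence, by \eqref{e1} and the definition of a tilting module,
\[
\Ext^p_E(\Delta^E(k),U_{s-1})\cong
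\Ext^{p-1}_E(\Delta^E(k),T^E(j)/U_{s-1})=0\qquad\text{for }p\geq2 .
\]
Lemma~\ref{l2}(2) now gives a triangle
$N_{s-1}\to N_s\to\nabla(k)[m]\to N_{s-1}[1]$ which induces the inclusion
$U_{s-1}\subset U_s$. We put $N(j)=N_r$. The last assertion follows from
Lemma~\ref{l2}(1), since $T^E$ has no self-extensions.
\end{proof}

\section{Commutation of the two dualities}\label{s5}

By Proposition~\ref{p2}, both algebras which we want to compare are
extension algebras of objects of $\cD$, namely of $N$ and of $M$. The
next lemma is the main step in identifying these objects. In its proof
the grading by the degree of extensions replaces the linearity
assumptions of \cite{MO,Ma1,Ma2}.

\begin{lemma}\label{l5}
Assume that both $E$ and $\Gamma$ are standardly stratified.
\begin{enumerate}[(1)]
\item The map $\Theta\nabla(j)\to\Theta L(j)$ is injective, and its
cokernel has a standard filtration with labels $k<j$.
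\item The map $\Psi\nabla(j)\to\Psi M(j)$ is injective, and its cokernel
has a standard filtration with labels $k>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two statements are dual, and we prove (1) by induction on $j$. The
dual of Lemma~\ref{l3} gives $\Theta\nabla(k)\cong\Delta^\Gamma(k)$ for
all $k$. By Lemma~\ref{l3} itself, $\Psi X_j$ is the kernel of
$P^E(j)\tto\Delta^E(j)$. This kernel lives in positive degrees. So it has
a filtration with subquotients $\Delta^E(k)\sh{-m}$, where $k<j$ and
$m\geq1$. By Lemma~\ref{l4} and the inductive assumption, $\Theta X_j$ is
filtered by the corresponding modules $\Delta^\Gamma(k)\sh{m}$.

Consider the part
\[
(\Theta X_j)\sh{-1}\xrightarrow{\ \delta\ }\Delta^\Gamma(j)\to
\Theta L(j)\to\Theta X_j\xrightarrow{\pm\delta\sh{1}}
\Delta^\Gamma(j)\sh{1}
\]
of the long exact sequence given by (H2). The source of $\delta$ is
filtered by the modules $\Delta^\Gamma(k)\sh{m-1}$. It is therefore
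generated by elements $x$ of degrees $1-m\leq0$ which satisfy $x=e_kx$
for some $k\neq j$. The part of $\Delta^\Gamma(j)$ in non-positive
degrees is $\Bbbk e_j$. Hence $\delta$ annihilates all these generators.
So $\delta=0$, and (1) follows.
\end{proof}

\begin{theorem}\label{t4}
Assume (H1)--(H4), and let $E$ be standardly stratified. The following
are equivalent:
\begin{enumerate}[(a)]
\item $\Gamma$ is standardly stratified.
\item $R(E)$ exists and is positively graded.
\item $R(E)$ exists and is isomorphic to $\Gamma^{\op}$ as a graded
algebra.
\end{enumerate}
In this case $\Psi M(j)\cong T^E(j)$ for all $j$, and $\Psi$ induces a
graded isomorphism $\Gamma^{\op}\to R(E)$ which preserves the idempotents
$e_j$.
\end{theorem}

\begin{proof}
Assume (a). We show by induction on $k$ that
\begin{equation}\label{e2}
\Ext^p_E(\Delta^E(k),\Psi M)=0\qquad\text{for all }p>0 .
\end{equation}
The kernel of $P^E(k)\tto\Delta^E(k)$ has a standard filtration with
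labels $l<k$. The inductive assumption and dimension shift therefore give
\eqref{e2} for $p\geq2$. By Lemma~\ref{l2}(1), it remains to show that
$\Psi$ is injective on $H(\nabla(k),M)$. If $\Psi f=0$, then the
composition of $f$ with $L(k)\to\nabla(k)$ vanishes. Thus $f=0$ by
Lemma~\ref{l5}(1), and \eqref{e2} is proved.

By Lemma~\ref{l5}(2), $\Psi M$ has a standard filtration, so by
\eqref{e2} it has no self-extensions. Lemma~\ref{l2}(1) shows that
$\Psi:\Gamma\to\End_E(\Psi M)$ is an isomorphism of graded algebras. In
particular, $\Psi M(j)$ is indecomposable by (H1). Together with
Lemma~\ref{l5}(2) and \eqref{e2}, this says that $\Psi M(j)$ is the
tilting module $T^E(j)$. We obtain (c) and the last assertion of the
theorem.

Condition (c) implies (b) by (H1).

Finally, assume (b). We show by descending induction on $j$ that the
object $N(j)$ of Proposition~\ref{p2} is isomorphic to $M(j)$. Let
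$\mathcal{U}$ be the class of iterated extensions of the objects
$M(l)[m]$ with $l>j$ and $m\geq0$. By (H3), $\mathcal{U}$ contains
$Y_j[-1]$ and all $\nabla(k)[m]$ with $k>j$ and $m\geq0$. By
Lemma~\ref{l1}(1) and Proposition~\ref{p2}(2), it then also contains
$Z_j[-1]$. We have
\[
\Hom_{\cD}(\mathcal{U},M(j))=0,\qquad \Hom_{\cD}(\mathcal{U},N(j))=0 .
\]
The first equality follows from (H1). The second holds because
$M(l)\cong N(l)$ for $l>j$ and $H(N,N)$ is positively graded.

Let $\alpha_j:\nabla(j)\to M(j)$ be the morphism from (H3). Since
$\Hom_{\cD}(Z_j[-1],M(j))=0$, we can write $\alpha_j=a\beta_j$ with
$a:N(j)\to M(j)$. Since $\Hom_{\cD}(Y_j[-1],N(j))=0$, we can write
$\beta_j=b\alpha_j$ with $b:M(j)\to N(j)$. The morphism $\beta_j$ is
non-zero, hence so is $\alpha_j$. Both $M(j)$ and $N(j)$ have
endomorphism algebra $\Bbbk$. The equalities $ab\alpha_j=\alpha_j$ and
$ba\beta_j=\beta_j$ therefore show that $a$ and $b$ are mutually inverse.

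Thus $\Gamma\cong H(N,N)\cong R(E)^{\op}$ as graded algebras, with the
idempotents $e_j$ preserved. Now (a) follows from Lemma~\ref{l1}(2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t1} and \ref{t3}]
Theorem~\ref{t3} is Theorem~\ref{t4} combined with Proposition~\ref{p1}.
In the situation of Theorem~\ref{t1}, the algebra $R(E(A))$ exists, and
it is quasi-hereditary for the order of $A$ by \cite{Ri}. So (d) implies
(a). Quasi-heredity passes to the opposite algebra. Hence each of (a),
(b) and (c) implies the corresponding condition of Theorem~\ref{t3},
which in turn gives an isomorphism satisfying (c) and (d). Finally, (c)
implies (b).
\end{proof}

From now on $A$ is quasi-hereditary. To apply Theorem~\ref{t1} one needs
a test for the quasi-heredity of a Koszul dual. Conditions of the
following kind go back to \cite{CPS,ADL}. We include a proof for
completeness.

\begin{proposition}\label{p3}
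The algebra $E(A)$ is quasi-hereditary for the opposite order if and only
if, for all $j$, the natural maps
\[
\Ext^\bullet_A(L,L(j))\to\Ext^\bullet_A(L,\nabla(j)),\qquad
\Ext^\bullet_A(L(j),L)\to\Ext^\bullet_A(\Delta(j),L)
\]
are surjective.
\end{proposition}

\begin{proof}
Necessity is Lemma~\ref{l3}, applied to $A$ and to $A^{\op}$. Conversely,
assume that the maps are surjective. Call $X\in\cD$ {\em good} if
$H(L(i),X)\to H(\Delta(i),X)$ is surjective for all $i$. Thus every
$L(j)$ is good.

Let $\cD_{\leq k}$ be generated by $\nabla(1),\dots,\nabla(k)$, and let
$X\in\cD_{\leq k}$ be good. Since $H(\cD_{\leq k-1},\nabla(k))=0$ and
$H(\nabla(k),\nabla(k))=\Bbbk$, there is a triangle
$X'\to X\to C\to X'[1]$ with $X'\in\cD_{\leq k-1}$ and $C$ a finite sum
of shifts of $\nabla(k)$. For $i<k$ the functors $H(L(i),-)$ and
$H(\Delta(i),-)$ vanish on $C$, and for $i\geq k$ we have
$H(\Delta(i),X')=0$. So $X'$ is good. Further,
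\[
H(\Delta(k),X)\cong H(\Delta(k),C)\cong H(L(k),C).
\]
As $X$ is good, $e_k\Psi X\to e_k\Psi C$ is surjective. By assumption
$e_k\Psi C$ generates $\Psi C$. Hence
$0\to\Psi X'\to\Psi X\to\Psi C\to0$ is exact.

Starting from $X=L(j)$ and iterating, we find that the kernel of
$P^E(j)\tto\Psi\nabla(j)$ is filtered by shifts of the $\Psi\nabla(k)$
with $k<j$. Since $e_k\Psi\nabla(j)=0$ for $k<j$ and
$\dim e_j\Psi\nabla(j)=1$, the algebra $E(A)$ is quasi-hereditary.
\end{proof}

We call $A$ {\em Ringel self-dual} if there is an isomorphism
$R(A)\cong A$ of ungraded algebras which matches the standard modules.
Following \cite{CPS}, we say that $A$ has a {\em Kazhdan--Lusztig theory}
if, for some integer-valued function $\ell$, the spaces
$\Ext^m_A(\Delta(i),L(j))$ and $\Ext^m_A(L(j),\nabla(i))$ vanish unless
$m\equiv\ell(i)-\ell(j)\pmod 2$.

\begin{corollary}\label{c1}
\begin{enumerate}[(1)]
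\item If both $A$ and $R(A)$ have Kazhdan--Lusztig theories, then
$E(R(A))\cong R(E(A))$ as graded quasi-hereditary algebras.
\item If $A$ is Ringel self-dual and $E(A)$ is quasi-hereditary for the
opposite order, then $R(E(A))\cong E(A)$ as graded algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{CPS}, the Koszul dual of an algebra with a Kazhdan--Lusztig
theory is quasi-hereditary for the opposite order. So (1) follows from
Theorem~\ref{t1}. In (2), the condition of Proposition~\ref{p3} holds for
$A$, and hence for $R(A)$. Theorem~\ref{t1} gives
$R(E(A))\cong E(R(A))\cong E(A)$.
\end{proof}

\section{The Koszul case and the category $\mathcal{O}$}\label{s6}

We use the graded lifts of \cite{MO}, for which the maps
$L(j)\hookrightarrow\nabla(j)$, $\Delta(j)\hookrightarrow T(j)$ and
$T(j)\tto\nabla(j)$ have degree zero. A complex of tilting modules is
{\em linear} if its term in position $i$ is a sum of modules
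$T(j)\sh{i}$.

\begin{proof}[Proof of Theorem~\ref{t2}]
By \cite[Theorem~1]{Ma1}, if $A$ is balanced, then so is $R(A)$, and both
are standard Koszul. So (b) implies (c). If (c) holds, then $E(A)$ and
$E(R(A))$ are quasi-hereditary for the required orders by
\cite[Theorem~2]{ADL}. This is (a).

Assume (a). The equivalence $F$ lifts to graded modules. Placing $L^R(j)$
in degree zero, we obtain a graded lift of $M(j)$, for which
$\nabla(j)\to M(j)$ has degree zero. For bounded complexes $X$ and $Y$ of
finite-dimensional graded modules we have
\[
H(X,Y)=\bigoplus_{m,a}\hom(X,Y\sh{a}[m]),
\]
where $\hom$ denotes morphisms in the graded derived category. We say
that the summand indexed by $(m,a)$ has {\em defect} $m+a$. Defects add
under composition, and $E$ is concentrated in defect zero because $A$ is
Koszul. Hence the decomposition of $\Psi M(j)$ by defect is a
decomposition of graded $E$-modules.

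By Theorem~\ref{t4}, $\Psi M(j)$ is indecomposable. It contains the
composition $L(j)\to\nabla(j)\to M(j)$, which has defect zero and is
non-zero by Lemma~\ref{l5}(2). Thus $H(L,M)$ is concentrated in defect
zero. By Lemma~\ref{l5}(1), the same is true for $H(\nabla(k),M)$.

The functor $F$ sends the minimal tilting resolution of $\nabla(k)$ to
the minimal projective resolution of $F\nabla(k)$. So the multiplicity of
$T(j)\sh{a}$ in position $-m$ of the former equals
$\dim\hom(\nabla(k),M(j)\sh{a}[m])$. This vanishes unless $a=-m$, and
hence the resolution is linear.

Since $E(A^{\op})\cong E(A)^{\op}$ and $R(A^{\op})\cong R(A)^{\op}$,
condition (a) also holds for $A^{\op}$. Applying the above to $A^{\op}$
and taking dual vector spaces, we get linear tilting coresolutions of the
$\Delta(k)$. This proves (b).
\end{proof}

The implication from (c) to (b) has the following special case.

\begin{corollary}\label{c2}
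Every Ringel self-dual standard Koszul algebra is balanced.
\end{corollary}

The integral blocks of the BGG category $\mathcal{O}$ are standard Koszul
\cite[Section~3.11]{BGS} and Ringel self-dual \cite{So}. That they are
balanced was shown in \cite[Section~7]{MO}, by using graded translation
functors to compare the grading on the Ringel dual with the Koszul
grading. Corollary~\ref{c2} shows that this comparison is a formal
consequence of the ungraded self-duality.

\section{Two examples}\label{s7}

For an algebra given by a quiver, the projective module $P(j)$ is spanned
by the paths starting at $j$. We write $I(j)$ for the injective hull of
$L(j)$, and we use the natural order on the vertices.

The first example satisfies the conditions of Theorem~\ref{t1} without
being Koszul. Let $A$ be given by the quiver
\[
5\rightleftarrows1\longrightarrow2\longrightarrow3\longrightarrow4
\]
with the three zero relations $5\to1\to5$, $5\to1\to2$ and
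$1\to2\to3\to4$. Then $\Delta(j)=L(j)$ for $j\leq4$ and
$\Delta(5)=P(5)$, and $A$ is quasi-hereditary. Further,
$\nabla(1)=L(1)$ and $\nabla(j)=I(j)$ for $j\geq2$. The tilting modules
are $T(j)=\nabla(j)$ for $j\leq4$ and $T(5)=I(1)$. The last one is
uniserial, with composition factors $L(1)$, $L(5)$, $L(1)$.

The standard $R(A)$-module $\Hom_A(T,\nabla(j))$ is thus projective for
$j\leq4$ and simple for $j=5$. The costandard $R(A)$-module, which is the
dual space of $\Hom_A(\Delta(j),T)$, is injective for $j=1$ and simple
for $j\geq2$. So, for both $A$ and $R(A)$, each standard module is simple
or projective and each costandard module is simple or injective. The
condition of Proposition~\ref{p3} therefore holds for both algebras, and
$E(R(A))\cong R(E(A))$. Because of the cubic relation, $A$ is not Koszul,
and the theorems of \cite{MO,Ma1,Ma2} do not apply to it.

The second example shows that an abstract isomorphism is not enough, even
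for standard Koszul algebras. Let $A$ be the path algebra of the quiver
\[
2\longrightarrow1\longleftarrow3\longrightarrow5\longleftarrow4 ,
\]
graded by the length of paths. It is standard Koszul. We have
$T(1)=L(1)$, $T(2)=P(2)$, $T(3)=P(3)/L(5)$ and $T(4)=L(4)$, while $T(5)$
is the indecomposable module with composition factors $L(1)$, $L(3)$,
$L(4)$ and $L(5)$. Hence $R(A)$ has the arrows $2\to1$, $5\to1$, $3\to5$
and $4\to5$, and the single zero relation $4\to5\to1$. The Koszul dual of
this quadratic monomial algebra has the opposite quiver, with the zero
relation moved from the vertex $4$ to the vertex $3$. Interchanging these
two vertices gives $E(R(A))\cong R(A)^{\op}$.

On the other hand, $E(A)\cong A^{\op}$ as graded algebras, and
$j\mapsto6-j$ is an automorphism of the quiver which reverses the order.
Therefore $R(E(A))\cong R(A^{\op})\cong R(A)^{\op}$ as graded algebras.
So $E(R(A))\cong R(E(A))$ as ungraded algebras. However, the whole socle
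$L(1)\oplus L(5)$ of $T(5)$ lies in degree zero, so the inclusion
$T(1)\hookrightarrow T(5)$ has degree zero. The grading on $R(E(A))$ is
thus not positive, and all conditions of Theorem~\ref{t1} fail.

\end{document}
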